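\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Fib}{{\rm Fib}(E)}
\newcommand{\Fibg}{{\rm Fibg}(E)}
\newcommand{\Champ}{{\rm Champ}(E)}
\newcommand{\Cart}{{\bf Cart}_{E}}
\newcommand{\Sh}{{\rm Cat}(\widetilde{E})}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title[Stacks as fibrant objects]
{Stacks as fibrant objects, without stack completion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of A.~E.~Stanculescu's theorem that the
categories fibred over a site form a proper generalized model
category, with the local equivalences as weak equivalences and the
stacks as fibrant objects. The proof rests on the fibred Yoneda lemma
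and the associated sheaf of a presheaf of sets. The existence of the
associated stack is a consequence of it. The proof supplies explicit
generating trivial cofibrations, and the companion theorems on
categories fibred in groupoids and on sheaves of categories follow
quickly.
\end{abstract}
\maketitle

\section{Introduction}

Stacks have been exhibited as fibrant objects in several settings.
A.~Joyal and M.~Tierney \cite{JT} work with categories internal to a
topos and obtain the strong stacks. S.~Hollander \cite{Ho} works with
categories fibred in groupoids and applies the general existence
theorem for left Bousfield localizations. D.~Pronk and M.~Warren
\cite{PW} construct a bicategorical fibration structure on prestacks.
The case of arbitrary fibred categories over a site $E$ is due to
A.~E.~Stanculescu \cite[Theorem 29]{St}. They form a proper generalized
model category $\Champ$, in which the cofibrations are the maps
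injective on objects, the weak equivalences are the local equivalences,
or bicovering maps, and the fibrant objects are the stacks.

Stanculescu's proof has three layers. The first is an auxiliary
generalized model category that ignores the topology. Its pushouts are
obtained from the left adjoint splitting of a fibred category and the
gluing lemma for model categories. The second is imported from
J.~Giraud \cite[Chapitre II 2.1.3, 2.1.4]{Gi}: there is a functorial
stack completion, and the bicovering maps are exactly the maps that
every stack sees as equivalences. The third is a localization argument
in which a map is factorized by pulling back its stack completion.

The aim of this note is to prove the theorem in one step (see Theorem
\ref{main}). We observe that descent is a lifting property with
respect to maps that ordinary sheafification turns into
\emph{isomorphisms}. Sheafification preserves pushouts, so attaching
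one of these maps to a fibred category changes nothing locally (see
Lemma \ref{key}). The small object argument then gives the required
factorization. We need no auxiliary model category and no localization
theory. Neither of Giraud's two theorems is used: the associated stack
and its universal property come out at the end (see Corollary
\ref{completion}), although by transfinite induction and not by a
formula. Pushouts are handled by gluing cleavages (see Lemma
\ref{limits}).

The argument also identifies the fibrations. They are the isofibrations
that satisfy relative descent; one inclusion is
\cite[Proposition 37]{St}. Since this class is detected by a set of
maps, the other results announced in the abstract of \cite{St} take
little further work (see Theorems \ref{groupoids} and \ref{sheaves} and
Proposition \ref{strong}).

Several ingredients are borrowed. The plan of the proof is that of
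D.~Kan's recognition theorem \cite[Theorem 11.3.1]{Hi}. Our generating
maps are analogues of the horns of \cite[Chapter 4]{Hi}, and similar
maps are used for simplicial presheaves on special sites in \cite{Bl}.
The idea of sheafifying the right adjoint splitting of a fibred
category is Giraud's \cite[Chapitre II \S2]{Gi}. Relative descent
appears in \cite{PW} and \cite{St}. The routine Lemmas \ref{lift}(1),
\ref{limits}(1) and \ref{bicov}(3) are proved essentially as in
\cite{St}. No result of \cite{St} is assumed.

\section{Fibred categories}

This section makes no use of a topology. We fix a category $E$ and a
universe containing it, and we write $CAT$ for the category of
categories in that universe. The axiom of choice is assumed. A functor
is an \emph{isofibration} if it lifts isomorphisms with prescribed
source. It is a \emph{surjective equivalence} if it is full, faithful
and surjective on objects.

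\subsection{Notation and standard facts}\label{standard}
The following can be found in \cite[Expos\'e VI]{Gr} and
\cite[Chapitre I]{Gi}. We write $\Fib$ for the category of fibred
categories over $E$ and cartesian functors. Every structure functor is
called $\pi$, and $F_S$ is the fibre of $F$ over $S$. An arrow is
\emph{vertical} if it lies in a fibre. The maps $F\to G$ and the
vertical natural transformations form a category $\Cart(F,G)$. For a
category $K$, maps $K\times F\to G$ correspond to functors
$K\to\Cart(F,G)$.

A map $u$ of $\Fib$ is faithful, or full and faithful, if and only if
every $u_S$ is. A full and faithful functor over $E$ reflects cartesian
arrows. One calls $u$ an $E$-\emph{equivalence} if it has an inverse up
to vertical isomorphisms. This holds if and only if every $u_S$ is an
equivalence, and if and only if $\Cart(u,X)$ is an equivalence for
every $X$.

We use the fibred Yoneda lemma in the following form. The Grothendieck
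construction $\Phi\colon[E^{op},CAT]\to\Fib$ has a right adjoint
$\mathcal S$, with $\mathcal SF(S)=\Cart(E_{/S},F)$. Over $S$, the
counit $\mathsf v\colon\Phi\mathcal SF\to F$ is evaluation at $1_S$,
\begin{equation}\label{yoneda}
\Cart(E_{/S},F)\longrightarrow F_S,
\end{equation}
and this functor is a surjective equivalence.

\subsection{Cofibrations and isofibrations}
We call a map $u$ of $\Fib$ a \emph{cofibration} if it is injective on
objects, an \emph{isofibration} if every $u_S$ is an isofibration, and
a \emph{trivial fibration} if every $u_S$ is a surjective equivalence.
Two maps $i\colon A\to B$ and $p\colon X\to Y$ determine a functor
\[
\langle i,p\rangle\colon\Cart(B,X)\longrightarrow
\Cart(A,X)\times_{\Cart(A,Y)}\Cart(B,Y).
\]
Given a functor $\varphi$ and an isomorphism
$\theta_b\colon\varphi b\to x_b$ for each object $b$ of its domain,
there is a unique functor $b\mapsto x_b$ that makes $\theta$ natural.
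We call it the \emph{transport} of $\varphi$ along $\theta$.

\begin{lem}\label{lift}
{\rm (1)} Every map is a cofibration followed by a trivial fibration.
Cofibrations have the left lifting property with respect to trivial
fibrations.

{\rm (2)} If $i$ is a cofibration and $p$ is an isofibration, then
$\langle i,p\rangle$ is an isofibration. In particular $\Cart(i,X)$ and
$\Cart(B,p)$ are isofibrations.
\end{lem}

\begin{proof}
(1) Given $u\colon F\to G$, let $M$ have $Ob(F)\sqcup Ob(G)$ as set of
objects, let $q\colon Ob(M)\to Ob(G)$ be $(u,1)$, and put
$M(m,m')=G(qm,qm')$. An arrow of $M$ is cartesian exactly when it is
cartesian in $G$. So $M$ is fibred, and $F\to M\to G$ is the
factorization. In a lifting problem, choose the filler on objects, as
one can for an injection and a surjection of sets. Since a trivial
fibration is full and faithful, the filler extends uniquely to arrows
and is cartesian.

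(2) Let $\varphi\colon B\to X$ be a map and let $(\sigma,\tau)$ be an
isomorphism with source $(\varphi i,p\varphi)$. Put
$\theta_{ia}=\sigma_a$, and for $b$ outside the image of $i$ let
$\theta_b$ be a lift of $\tau_b$ with source $\varphi b$. Transporting
$\varphi$ along $\theta$ lifts $(\sigma,\tau)$. The particular cases
are $Y=E$ and $A=\emptyset$.
\end{proof}

\subsection{Pullbacks, pushouts and chains}
A \emph{chain} is a diagram indexed by a nonzero limit ordinal.

\begin{lem}\label{limits}
The following exist in $\Fib$ and are computed in $CAT$:
{\rm (1)}~pullbacks of isofibrations, {\rm (2)}~colimits of chains,
{\rm (3)}~pushouts of cofibrations.
\end{lem}

\begin{proof}
Let $P$ be the limit or colimit in $CAT$; it is a category over $E$.
In each case we give a class $\Sigma$ of cartesian arrows of $P$ which
contains, for all $x\in Ob(P)$ and $f\colon T\to\pi x$, an arrow over
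$f$ with target $x$. Then $P$ is fibred, and each of its cartesian
arrows is a vertical isomorphism followed by an element of $\Sigma$.
The description of $\Sigma$ then shows that the canonical functors are
cartesian and have the universal property in $\Fib$.

(1) Let $P=F\times_HG$, where $u\colon F\to H$ is any map and
$p\colon G\to H$ is an isofibration. Let $\Sigma$ consist of the arrows
whose two components are cartesian; these are cartesian in $P$. Given
$(x,y)$ and $f$, choose cartesian arrows $c\colon x'\to x$ and
$d\colon y'\to y$ over $f$. Then $p(d)=u(c)\theta$ for a vertical
isomorphism $\theta$. Lift $\theta$ to an isomorphism $\theta'$ with
source $y'$. Then $(c,d\theta'^{-1})\in\Sigma$.

(2) Let $\Sigma$ consist of the images of the cartesian arrows of the
terms of the chain. These are cartesian, because finitely many objects,
arrows and equations of $P$ always come from a single term.

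(3) Let $P=B\sqcup_AF$, where $i\colon A\to B$ is a cofibration and
$w\colon A\to F$ is any map. Let $\Sigma$ consist of the images of the
cartesian arrows of $B$ and $F$. Every object of $P$ comes from $B$ or
$F$, so we need only show that these images are cartesian.

We define a category $Q$ over $P$. An object is an object $x$ of $P$
together with an arrow $\epsilon_f\colon x_f\to x$ over $f$ for every
$f\colon T\to\pi x$. An arrow is an arrow $\alpha\colon x\to y$ of $P$
together with vertical arrows $\alpha_f\colon x_f\to y_{\pi(\alpha)f}$
such that $\epsilon_{\pi(\alpha)f}\alpha_f=\alpha\epsilon_f$.
Composition is given by $(\beta\alpha)_f=\beta_{\pi(\alpha)f}\alpha_f$.

Cleavages of $B$ and $F$ lift the canonical functors to
$\varphi\colon B\to Q$ and $\psi\colon F\to Q$. As $i$ and $w$ are
cartesian, both $\varphi i$ and $\psi w$ are isomorphic over $P$ to the
lift defined by a cleavage of $A$. As $i$ is injective on objects, we
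can transport $\varphi$ so that $\varphi i=\psi w$. We obtain a section
of $Q\to P$, which equips all objects and arrows of $P$ with data as
above. The arrows $\epsilon_1$, and the arrows $c_f$ for $c\in\Sigma$,
are invertible: this holds for a cleavage and survives transport.

Let $c\colon y\to x$ be in $\Sigma$ and let $\beta\colon z\to x$ lie
over $\pi(c)f$. If $\gamma$ lies over $f$ and $c\gamma=\beta$, then
$c_f\gamma_1=\beta_1$ and $\gamma\epsilon_1=\epsilon_f\gamma_1$, so
\[
\gamma=\epsilon_f\,c_f^{-1}\beta_1\,\epsilon_1^{-1}.
\]
Conversely, this formula defines an arrow over $f$ with
$c\gamma=\epsilon_{\pi(c)f}\beta_1\epsilon_1^{-1}=\beta$. Thus $c$ is
cartesian.
\end{proof}

Looking at sets of objects, one sees that cofibrations are stable under
pushout and transfinite composition.

\begin{cor}\label{glue}
Let $X$ be a fibred category and consider the pushout square of a
cofibration $i\colon A\to B$ and a map $w\colon A\to F$. If
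$\Cart(-,X)$ takes one of $i,w$ to an equivalence, then it takes the
opposite side of the square to an equivalence. Hence if one of $i,w$ is
an $E$-equivalence, so is the opposite side.
\end{cor}

\begin{proof}
A natural transformation is a functor into a category of arrows, so
$\Cart(-,X)$ takes the square to a pullback of categories. The leg
$\Cart(i,X)$ is an isofibration by Lemma \ref{lift}(2). The pullback is
therefore equivalent to the iso-comma category, and if either leg is an
equivalence, so is the projection opposite to it.
\end{proof}

\section{Generalized model categories}

Two classes of maps form a \emph{weak factorization system} if both are
closed under retracts, the first has the left lifting property with
respect to the second, and every map is a map of the first class
followed by one of the second. Each class is then determined by the
lifting property. In particular the first is stable under the pushouts
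that exist.

\begin{defn}[{\cite[Definition 8]{St}}]
A category with classes W, C and F of weak equivalences, cofibrations
and fibrations is a \emph{generalized model category} if:
\begin{itemize}
\item[A1.] there are an initial and a terminal object;
\item[A2.] all pushouts of cofibrations and all pullbacks of fibrations
exist;
\item[A3.] W satisfies two out of three;
\item[A4.] $({\rm C},{\rm F}\cap{\rm W})$ and
$({\rm C}\cap{\rm W},{\rm F})$ are weak factorization systems.
\end{itemize}
It is \emph{proper} if W is stable under pushout along cofibrations
and under pullback along fibrations. The maps in
${\rm C}\cap{\rm W}$ are the \emph{trivial cofibrations}.
\end{defn}

\section{The generalized model category for stacks}

From now on $E$ is a site. We write $\mathcal C$ for the set of
inclusions $r\colon R\subset E_{/S}$ of covering sieves. A fibred
category $X$ is a \emph{stack} if $\Cart(r,X)$ is an equivalence for
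every $r\in\mathcal C$. A map $u$ is a
$\mathcal C$-\emph{local equivalence} if $\Cart(u,X)$ is an equivalence
for every stack $X$.

A statement about objects and vertical arrows over $S$ holds
\emph{locally} if it holds for their inverse images along every arrow
of some covering sieve of $S$. We keep the same letters for the inverse
images, and we use $u(f^*x)$ as the inverse image of $ux$. All our
statements are stable under inverse image. So, by the axioms of a
topology, finitely many locally true statements are locally true
together, and a statement that locally holds locally is locally true.

\begin{defn}
A map $u\colon F\to G$ of $\Fib$ is \emph{bicovering}
\cite[Chapitre II 1.4.1]{Gi} if for all $S$ and all $x,x'\in Ob(F_S)$:
\begin{itemize}
\item[(B0)] every object of $G_S$ is locally isomorphic to an object in
the image of $u$;
\item[(B1)] every arrow $ux\to ux'$ of $G_S$ is locally the image of an
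arrow $x\to x'$;
\item[(B2)] two arrows $x\to x'$ of $F_S$ with the same image are
locally equal.
\end{itemize}
A map $p$ is a \emph{local fibration} if it is an isofibration and
$\langle r,p\rangle$ is an equivalence for every $r\in\mathcal C$.
\end{defn}

By definition, $X\to E$ is a local fibration exactly when $X$ is a
stack.

\begin{thm}[{\cite[Theorem 29]{St}}]\label{main}
The $\mathcal C$-local equivalences, the maps injective on objects and
the local fibrations are the weak equivalences, cofibrations and
fibrations of a proper generalized model category $\Champ$ on $\Fib$.
Its fibrant objects are the stacks. A map is a $\mathcal C$-local
equivalence if and only if it is bicovering.
\end{thm}

Four lemmas precede the proof. We use the following facts on sheaves
of sets \cite[Expos\'e II]{AGV}. The inclusion of sheaves in presheaves
has a left exact left adjoint $a$, and $a$ inverts exactly the maps
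that are locally injective and locally surjective. Applied to objects
and to arrows, $a$ therefore gives a functor
\[
a\colon[E^{op},CAT]\longrightarrow\Sh
\]
to the category of sheaves of categories. This functor is left adjoint
to the inclusion and preserves finite products.

\begin{lem}\label{bicov}
{\rm (1)} The bicovering maps contain the $E$-equivalences, are closed
under retracts and satisfy two out of three.

{\rm (2)} If $(F_\xi)$ is a chain and every $F_0\to F_\xi$ is
bicovering, then so is $F_0\to\operatorname{colim}F_\xi$.

{\rm (3)} A pullback of a bicovering map along an isofibration is
bicovering.

{\rm (4)} If $a$ inverts a map $t$ of $[E^{op},CAT]$, then $\Phi t$ is
bicovering.
\end{lem}

\begin{proof}
(1) The assertions on $E$-equivalences, retracts and composites are
immediate. Let $u\colon F\to G$ and $v\colon G\to H$ be maps with $vu$
bicovering.

Suppose that $u$ is bicovering. Then $v$ inherits (B0) from $vu$. By
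(B0) for $u$, it is enough to check (B1) and (B2) for $v$ on objects
$ux,ux'$. There (B1) follows from (B1) for $vu$. Two arrows $ux\to ux'$
are locally $u\alpha$ and $u\alpha'$. If $v$ identifies them, then
locally $\alpha=\alpha'$ by (B2) for $vu$.

Suppose that $v$ is bicovering. Then $u$ inherits (B2) from $vu$. Given
$\beta\colon ux\to ux'$, locally $v\beta=vu\alpha$, and so locally
$\beta=u\alpha$. Given an object $y$ of $G$, there is locally an
isomorphism $vy\cong vux$. This isomorphism and its inverse lift
locally to $G$ by (B1) for $v$, and the lifts are locally inverse to
each other by (B2) for $v$.

(2) The object, arrow or equation to be lifted comes from some
$F_\xi$.

(3) Let $u\colon F\to H$ be bicovering and $p\colon G\to H$ an
isofibration. Inverse images in $F\times_HG$ are inverse images in each
component. For an object $y$ of $G$, locally $py\cong ux$. Lifting this
isomorphism gives $y\cong y'$ with $(x,y')$ in $F\times_HG$, which
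proves (B0). Now let $(x,y)$ and $(x',y')$ lie over $S$, and let
$\beta\colon y\to y'$ be vertical. The lifts of $\beta$ correspond to
the arrows $\alpha\colon x\to x'$ with $u\alpha=p\beta$. These exist
locally and are locally unique.

(4) The map $t$ is locally injective and locally surjective, both on
objects and on arrows. This gives (B0) and (B2). An arrow $tx\to tx'$
is locally $t\alpha$ for some $\alpha\colon z\to z'$, and then locally
$z=x$ and $z'=x'$. This gives (B1).
\end{proof}

We now express descent as a lifting property. Let $\mathcal K$ consist
of the three functors
\[
\emptyset\to\{0\},\qquad \{0,1\}\to\{0\to1\},\qquad
\{0\rightrightarrows1\}\to\{0\to1\}.
\]
They are injective on objects. A functor has the right lifting property
with respect to them exactly when it is a surjective equivalence. Let
$e$ be the inclusion $\{0\}\to\{0\cong1\}$, which detects isofibrations
in the same way. For $k\colon K\to L$ in $\mathcal K$ and a cofibration
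$i\colon A\to B$, the map
\[
k\bx i\colon (K\times B)\sqcup_{K\times A}(L\times A)
\longrightarrow L\times B
\]
is a cofibration. Lifting problems of $k\bx i$ against a map $p$, and
their solutions, correspond to those of $k$ against
$\langle i,p\rangle$. We consider the set of cofibrations
\[
\mathcal J=\{e\times E_{/S}\mid S\in Ob(E)\}\ \cup\
\{k\bx r\mid k\in\mathcal K,\ r\in\mathcal C\}.
\]

\begin{lem}\label{detect}
A map $p$ is a local fibration if and only if it has the right lifting
property with respect to $\mathcal J$.
\end{lem}

\begin{proof}
The lifting property says that every $\Cart(E_{/S},p)$ is an
isofibration and that every $\langle r,p\rangle$ is a surjective
equivalence. By (\ref{yoneda}), the first condition makes every $p_S$
an isofibration, so $p$ is a local fibration. The converse follows from
Lemma \ref{lift}(2), since an equivalence that is an isofibration is
surjective on objects.
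\end{proof}

The next lemma takes the place of the stack completion.

\begin{lem}\label{key}
Every pushout of an element of $\mathcal J$ is bicovering.
\end{lem}

\begin{proof}
A pushout of $e\times E_{/S}$ is an $E$-equivalence by Corollary
\ref{glue}.

Consider $k\bx r$. We have $r=\Phi r'$, where $r'$ is the inclusion of
the covering sieve in the presheaf represented by $S$, both seen as
presheaves of discrete categories. The functor $\Phi$ preserves
pushouts, being a left adjoint, and it commutes with $K\times-$. Hence
$k\bx r=\Phi t$, where $t\colon A\to B$ is the map $k\bx r'$ formed in
$[E^{op},CAT]$. The functor $a$ inverts $r'$ and preserves finite
products and pushouts, so it inverts $t$.

Let $\Phi A\to F$ be any map, and let $t'\colon\mathcal SF\to Y$ be the
pushout of $t$ along the adjunct $A\to\mathcal SF$. The pushout $j$ of
$\Phi t$ along $\Phi A\to F$ is computed by two pushout squares:
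\[
\xymatrix{
{\Phi A}\ar[r]\ar[d]_{\Phi t}
&{\Phi\mathcal SF}\ar[r]^-{\mathsf v}\ar[d]^{\Phi t'}
&{F}\ar[d]^{j}\\
{\Phi B}\ar[r]&{\Phi Y}\ar[r]&{P}
}
\]
Since $a$ inverts $t$, it inverts $t'$, so $\Phi t'$ is bicovering by
Lemma \ref{bicov}(4). Since $\Phi t'$ is a cofibration and $\mathsf v$
is an $E$-equivalence, $\Phi Y\to P$ is an $E$-equivalence by Corollary
\ref{glue}. By two out of three, $j$ is bicovering.
\end{proof}

\begin{lem}\label{trivial}
The bicovering local fibrations are the trivial fibrations.
\end{lem}

\begin{proof}
A trivial fibration is bicovering, and it is a local fibration by
Lemmas \ref{lift}(1) and \ref{detect}. Conversely, let $p\colon X\to Y$
be a bicovering local fibration. We show in turn that the functors
$\Cart(E_{/S},p)$ are faithful, full and surjective on objects. By
(\ref{yoneda}), each property passes to the functors $p_S$, and so to
$p$. Let $x,x'\colon E_{/S}\to X$ be maps. The component $\alpha_f$ of
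an arrow $\alpha\colon x\to x'$ is the inverse image along $f$ of its
component at $1_S$.

Suppose that $\alpha,\alpha'\colon x\to x'$ satisfy $p\alpha=p\alpha'$.
By (B2) they agree on a covering sieve $r\colon R\subset E_{/S}$. They
are equal because $\langle r,p\rangle$ is faithful.

Let $\beta\colon px\to px'$. By (B1) there are a covering sieve $R$ and
arrows $\alpha_f\colon x(f)\to x'(f)$ with $p\alpha_f=\beta_f$ for
$f\in R$. They are natural in $f$ since $p$ is faithful. As
$\langle r,p\rangle$ is full, $\beta$ lifts to an arrow $x\to x'$.

Let $y\colon E_{/S}\to Y$. By (B0), and since $p$ is an isofibration,
there are a covering sieve $R$ and objects $d(f)$ with $pd(f)=y(f)$ for
$f\in R$. Since $p$ is full and faithful, $d$ extends to a cartesian
functor $R\to X$ with $pd=yr$. As $\langle r,p\rangle$ is surjective on
objects, $y$ lifts to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
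We take the bicovering maps as weak equivalences, and identify them
with the $\mathcal C$-local equivalences in Step 3.

\emph{Step 1: factorization.} Let $F\to G$ be a map. Choose an infinite
regular cardinal $\kappa$ such that the domain of each element of
$\mathcal J$ has fewer than $\kappa$ arrows. We define fibred
categories $F_\xi$, $\xi\le\kappa$, with compatible maps to $G$. Put
$F_0=F$ and take colimits at limit ordinals. To obtain $F_{\xi+1}$,
well-order the commutative squares from elements of $\mathcal J$ to
$F_\xi\to G$ and push these elements out one after another, again
taking colimits at limit steps. Only the colimits of Lemma \ref{limits}
are involved. The map $F\to F_\kappa$ is a cofibration. It is
bicovering by Lemmas \ref{key} and \ref{bicov}, and it has the left
lifting property with respect to local fibrations by Lemma
\ref{detect}.

Consider a square from an element $A\to B$ of $\mathcal J$ to
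$F_\kappa\to G$. By the choice of $\kappa$, the functor $A\to F_\kappa$
factors through some $F_\xi$. The image in $F_\xi$ of a cartesian arrow
of $A$ is a vertical arrow followed by a cartesian one. The vertical
arrow becomes invertible in $F_\kappa$, hence at an earlier stage.
Increasing $\xi<\kappa$, we may therefore assume that $A\to F_\xi$ is
cartesian. The square then has a filler through $F_{\xi+1}$. By Lemma
\ref{detect}, $F_\kappa\to G$ is a local fibration.

\emph{Step 2: the axioms.} The initial and terminal objects are
$\emptyset$ and $E$. Axiom A2 follows from Lemma \ref{limits} and A3
from Lemma \ref{bicov}(1). The three classes are closed under retracts,
by Lemmas \ref{bicov}(1) and \ref{detect}. Lemmas \ref{lift}(1) and
\ref{trivial} give the first weak factorization system. For the second,
only the lifting property remains. Apply Step 1 to a trivial
cofibration $i\colon F\to G$. By two out of three and Lemma
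\ref{trivial}, $F_\kappa\to G$ is a trivial fibration. Lifting $i$
against it exhibits $i$ as a retract of $F\to F_\kappa$, so $i$ lifts
against all local fibrations. We have a generalized model category, and
its fibrant objects are the stacks.

\emph{Step 3: the weak equivalences.} Let $i\colon A\to B$ be a trivial
cofibration and let $k\colon K\to L$ be in $\mathcal K$. The maps
$K\times i$ and $L\times i$ are pullbacks of $i$ along projections, so
they are trivial cofibrations by Lemma \ref{bicov}(3). By stability
under pushout and two out of three, so is $k\bx i$. Hence $\Cart(i,X)$
is a surjective equivalence for every stack $X$. Every bicovering map
is a trivial cofibration followed by an $E$-equivalence, and is
therefore a $\mathcal C$-local equivalence.

Conversely, let $u\colon F\to G$ be a $\mathcal C$-local equivalence.
Step 1 gives a bicovering map $G\to G'$ to a stack. It also factorizes
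$F\to G'$ as a bicovering map $F\to F'$ followed by a fibration $u'$.
Then $u'$ is a $\mathcal C$-local equivalence between stacks. Since
$\Cart(u',F')$ is essentially surjective, there is a map $w$ with
$wu'\cong1$. Since $\Cart(u',G')$ is full and faithful, $u'w\cong1$.
Thus $u'$ is an $E$-equivalence, and $u$ is bicovering by two out of
three.

Finally, weak equivalences are stable under pushout along cofibrations
by Corollary \ref{glue}, applied to each stack $X$. They are stable
under pullback along fibrations by Lemma \ref{bicov}(3).
\end{proof}

Taking a fibrant replacement, we recover Giraud's associated stack.

\begin{cor}\label{completion}
Every fibred category $F$ has a bicovering map to a stack $F'$, and
$\Cart(F',X)\to\Cart(F,X)$ is an equivalence for every stack $X$. \qed
\end{cor}

\section{Categories fibred in groupoids}

Let $\Fibg\subset\Fib$ be the full subcategory of fibred categories
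whose fibres are groupoids or, equivalently, whose arrows are all
cartesian.

\begin{thm}[{\cite[Theorem 46]{St}}]\label{groupoids}
The three classes of maps of $\Champ$ make $\Fibg$ a proper generalized
model category.
\end{thm}

\begin{proof}
It is enough to see that the objects required by the axioms lie in
$\Fibg$. This is clear for $\emptyset$ and $E$. It holds for pullbacks
and pushouts, whose arrows are composites of elements of the class
$\Sigma$ in the proof of Lemma \ref{limits}. It is also clear for the
factorization of Lemma \ref{lift}(1).

Let $F\to H$ be bicovering and $p\colon H\to G$ a local fibration, with
$F$ and $G$ in $\Fibg$. Let $\alpha$ be an arrow of $\Cart(E_{/S},H)$.
By (B0) and (B1), its component at $1_S$ is locally isomorphic to the
image of a vertical arrow of $F$. So $\alpha$ is invertible on a
covering sieve $r\colon R\subset E_{/S}$. As $p\alpha$ is invertible
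too, the equivalence $\langle r,p\rangle$ takes $\alpha$ to an
isomorphism. Hence $\alpha$ is invertible, and $H_S$ is a groupoid by
(\ref{yoneda}).
\end{proof}

\section{Sheaves of categories}

The next statement involves one more standard construction, the left
adjoint $\mathsf L$ of $\Phi$ \cite[Chapitre I \S2]{Gi}. The objects of
$\mathsf LF(S)$ are the pairs $(x,f)$ with $x\in Ob(F)$ and
$f\colon S\to\pi x$, and the unit $F\to\Phi\mathsf LF$ is an
$E$-equivalence. It follows that $\Phi\mathsf L$ preserves cofibrations
and bicovering maps. We also write $\Phi$ for the restriction of $\Phi$
to $\Sh$, whose left adjoint is $a\mathsf L$.

\begin{thm}[{\cite[Theorem 48]{St}}]\label{sheaves}
Call a map of $\Sh$ a weak equivalence or a fibration if its image
under $\Phi$ is one in $\Champ$. This defines a right proper model
category, and $(a\mathsf L,\Phi)$ is a Quillen equivalence from
$\Champ$ to it.
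\end{thm}

\begin{proof}
Put $\mathcal I=\{k\times E_{/S}\mid k\in\mathcal K,\ S\in Ob(E)\}$. By
(\ref{yoneda}) and Lemma \ref{lift}(1), the maps with the right lifting
property with respect to $\mathcal I$ are the trivial fibrations. The
category $\Sh$ is locally presentable, so by the small object argument
the sets $a\mathsf L\mathcal I$ and $a\mathsf L\mathcal J$ generate
weak factorization systems. By adjunction, their right classes consist
of the maps that $\Phi$ takes to trivial fibrations and to fibrations,
respectively. The retract argument of Step 2 above gives the model
category, provided that transfinite composites of pushouts of elements
of $a\mathsf L\mathcal J$ are weak equivalences.

For every presheaf of categories $Y$, the map $\Phi Y\to\Phi aY$ is
bicovering by Lemma \ref{bicov}(4). For $j\in\mathcal J$, a pushout of
$a\mathsf Lj$ has the form $X\to Y\to aY$, where $X\to Y$ is a pushout
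of $\mathsf Lj$ in presheaves. The map $\Phi X\to\Phi Y$ is a pushout
of the trivial cofibration $\Phi\mathsf Lj$, so $X\to aY$ is a weak
equivalence. Likewise, the colimit of a chain of sheaves is $aY$, where
$Y$ is the colimit in presheaves. Since $\Phi$ preserves the latter,
Lemma \ref{bicov}(2) carries the induction through limit ordinals.

Right properness is inherited from $\Champ$, because $\Phi$ preserves
pullbacks. The pair $(a\mathsf L,\Phi)$ is a Quillen pair by
construction, and its unit $F\to\Phi\mathsf LF\to\Phi a\mathsf LF$ is
bicovering. So a map $a\mathsf LF\to X$ is a weak equivalence if and
only if its adjunct $F\to\Phi X$ is one.
\end{proof}

By \cite[Theorem 4]{JT}, $\Sh$ carries a second model structure, the
one for strong stacks. Its cofibrations are the internal functors that
are monomorphisms on objects. Its weak equivalences are those that are
full, faithful and essentially surjective in the sense of the topos of
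sheaves.

\begin{prop}[{\cite[Proposition 52]{St}}]\label{strong}
The identity functor is a left Quillen equivalence from the model
category of Theorem \ref{sheaves} to the model category for strong
stacks.
\end{prop}

\begin{proof}
In a sheaf of categories, the arrows between two objects over $S$ form
a sheaf on $E_{/S}$. So for a map of $\Sh$, conditions (B1) and (B2)
together say that it is full and faithful, while (B0) is essential
surjectivity in the topos. The two model categories thus have the same
weak equivalences. The generating cofibrations $a\mathsf L\mathcal I$
are monomorphisms on objects, by the description of $\mathsf L$ and the
left exactness of $a$. Hence the identity preserves cofibrations.
\end{proof}

\end{document}
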